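\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{subproof}[1]{\begin{proof}[#1]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sU}{\mathscr U}
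\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\act}{\curvearrowright}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{A short proof of rigidity for group von Neumann algebras with diffuse center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be one of the W$^*$-superrigid property (T) wreath-like product groups of Chifan, Ioana, Osin and Sun, with trivial abelianization, and let $A$ be an infinite abelian group. Chifan, Fern\'andez Quero and Tan proved that a group $H$ with $\cL(H)\cong\cL(A\times W)$ is the direct product of its center and a copy of $W$, and they determined all the isomorphisms. We give a short proof of their theorem, which also allows the base of $W$ to be an arbitrary abelian group. The proof works with the amenable radical of $H$ in place of its FC-center, and it needs no superrigidity theorem for twisted group factors.
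\end{abstract}

\maketitle

\section{Introduction}

The von Neumann algebra $\cL(G)$ of a countable group $G$, introduced by Murray and von Neumann \cite{MvN43}, is generated by the left regular representation of $G$. Its center is supported on the FC-center $G^{fc}$, the union of the finite conjugacy classes. It is a basic problem to decide how much of $G$ can be read from $\cL(G)$.

For amenable groups very little can. All countably infinite abelian groups give $L^\infty([0,1])$, and by Connes' theorem \cite{Co76} all non-trivial amenable ICC groups give the same II$_1$ factor.

Popa's deformation/rigidity theory has shown that non-amenable groups can behave in the opposite way. Ioana, Popa and Vaes \cite{IPV13} found the first groups that are determined by their von Neumann algebras. Chifan, Ioana, Osin and Sun \cite{CIOS23} found the first such groups with property (T), among the wreath-like products.

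These groups are ICC. Chifan, Fern\'andez Quero and Tan \cite{CFQT24} took up the case of infinite center. For a product $A\times W$ with $A$ infinite abelian, the group $A$ is necessarily forgotten, and they proved that for suitable wreath-like products $W$ nothing else is. W$^*$-superrigid groups with infinite center were then constructed by Donvil and Vaes \cite{DV24b} and by Chifan, Fern\'andez Quero, Osin and Tan \cite{CFQOT25}. The purpose of this paper is to give a short proof of the main theorem of \cite{CFQT24}.

\subsection{Statements of the main results}

Throughout, $W$ is a group of the following kind (the notation is recalled in Section \ref{sec:wr}).
\begin{itemize}
\item[$(\ast)$] $W\in\mathcal{WR}(C,D\act I)$ has property (T), where $C$ is a non-trivial abelian group, $D$ is a non-trivial ICC subgroup of a hyperbolic group, and $D$ acts on the non-empty set $I$ with amenable stabilizers.
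\end{itemize}
We write $(u_g)_{g\in W}$ and $(v_h)_{h\in H}$ for the canonical unitaries of $\cL(W)$ and $\cL(H)$.

\begin{mainthm}\label{thmA}
Suppose that $W$ satisfies $(\ast)$ and has trivial abelianization. Let $A$ be an abelian group, $H$ a countable group, and $\Theta:\cL(A\times W)\to\cL(H)$ a $\ast$-isomorphism.

Then $H=Z(H)\times[H,H]$, and $[H,H]\cong H/Z(H)\cong W$. Furthermore, there are a countable family $\mathscr F$ of projections in $\cL(Z(H))$ with sum $1$, isomorphisms $\delta_p:W\to[H,H]$ for $p\in\mathscr F$, and a unitary $w\in\cL(H)$ such that
\begin{enumerate}
\item $\Theta(\cL(A))=\cL(Z(H))$;
\item $\Theta(a\otimes u_g)=w\big(\sum_{p\in\mathscr F}\Theta(a)p\otimes v_{\delta_p(g)}\big)w^*$ for all $a\in\cL(A)$ and $g\in W$.
\end{enumerate}
When $\Out(W)$ is trivial, one can arrange that $\mathscr F=\{1\}$.
\end{mainthm}

For $C$ free abelian and $A$ infinite, this is \cite[Theorem A]{CFQT24}. We deduce it from the following statement, which makes no assumption on the abelianization.

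\begin{mainthm}\label{thmB}
Suppose that $W$ satisfies $(\ast)$. Let $H$ be a countable group such that $\cL(H)\cong\cZ\ovt\cL(W)$ for some abelian von Neumann algebra $\cZ$. Then
\[
H^{fc}=Z(H),\qquad H/Z(H)\cong W,\qquad Z(H)\cap[H,H]=\{1\}.
\]
\end{mainthm}

The proof in \cite{CFQT24} has two main parts. The first shows that $\cL(H^{fc})$ is close to the center of $\cL(H)$, so that the fibers of $\cL(H)$ are amplifications of twisted group factors. The second is a W$^*$-superrigidity theorem for such factors, obtained by reworking the proof in \cite{CIOS23} with a triple comultiplication and the height criterion of \cite{DV24a}. When $\Out(W)$ is torsion free, \cite[Section 9]{CFQT24} replaces this theorem by Serre's theorem on central extensions and two other rigidity theorems for twisted factors. The papers \cite{DV24b,CFQOT25} follow the same two-part plan, and \cite{DV24b} also contains a general rigidity criterion for trivial central extensions.

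Instead of proving that the FC-center of $H$ is small, we prove that its amenable radical $K$ is large. There are three steps.
\begin{enumerate}
\item[(i)] $K$ has an abelian subgroup $S$ of finite index that is normal in $H$. Suppose that a non-null set of characters of $S$ had finite $H$-orbits. A separability argument would then produce an \emph{untwisted} fiber, stably isomorphic to $\cL(W)$ and coming from a group with trivial amenable radical. The theorem of \cite{CIOS23} excludes this.
\item[(ii)] So $S$ generates a diffuse algebra in almost every fiber. Solidity and cocycle superrigidity then match the extension $K\lhd H$, fiber by fiber, with the extension $C^{(I)}\lhd W$.
\item[(iii)] Weak mixing now makes $H^{fc}$ central, and a second use of cocycle superrigidity shows that almost every fiber is untwisted.
\end{enumerate}

The deep results that we quote are collected in Theorems \ref{thm:known} and \ref{thm:popa}. They concern the ordinary factor $\cL(W)$ and Bernoulli-type actions, and they include the theorem of \cite{CIOS23}, which is the case $A=\{1\}$. None of them involves a center or a twisted group factor. We use no result of \cite{CFQT24,DV24a,DV24b,CFQOT25}.

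Several ideas are borrowed. From \cite{CFQT24} we take the fiberwise point of view, the use of the theorems of Popa--Vaes and Kaniuth to obtain a virtually abelian subgroup, and the use of solidity and weak mixing in the fibers. The cocycle in Claim \ref{claim:extend} is a variant of the weak $1$-cocycle in \cite[Section 8.1]{CFQT24}, where it is untwisted following Popa and Sasyk \cite{PS07}. Lemma \ref{lem:sep} is due to Nicoara, Popa and Sasyk \cite{NPS07}. Proposition \ref{prop:graded} adapts the usual passage from cocycle superrigidity to orbit equivalence superrigidity \cite[Section 5]{Po07}.

\subsection{Organization of the article}
Section \ref{sec:cp} contains two lemmas on property (T). Section \ref{sec:wr} states the known results on $\cL(W)$ and describes some of its crossed product decompositions. Steps (i) and (ii) are carried out in Section \ref{sec:rad}. Section \ref{sec:proofs} contains step (iii) and the proofs of Theorems \ref{thmA} and \ref{thmB}.

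\section{Cocycle crossed products and property (T)}\label{sec:cp}

Groups are countable and von Neumann algebras have separable predual. The \emph{amenable radical} $\Rad(\Gamma)$ is the largest amenable normal subgroup of $\Gamma$. It is characteristic and contains $\Gamma^{fc}$. A subalgebra is \emph{regular} if its normalizer generates the ambient algebra.

We use the following classical facts. If $\cL(\Gamma)$ has a non-zero amenable corner, then $\Gamma$ is amenable. If $\cL(\Gamma)$ is of type I, then $\Gamma$ is virtually abelian \cite{Kan69}. A direct integral of type I algebras is of type I, and a direct integral of amenable algebras is amenable \cite[Proposition 6.5]{Co76}. For direct integrals in general we refer to \cite[Section IV.8]{Tak79}.

\begin{defn}
Let $(\cN,\tau)$ be a tracial von Neumann algebra, $\cR\subseteq\cN$ a von Neumann subalgebra and $Q$ a group. We write $\cN=\cR\rtimes Q$ when we are given unitaries $(s_q)_{q\in Q}$ normalizing $\cR$, with $s_1=1$ and $s_qs_r\in\cR s_{qr}$, such that $L^2(\cN)$ is the orthogonal sum of the closures of the spaces $\cR s_q$. The elements of $\cR s_q$ are said to have \emph{degree} $q$. The orthogonal projection onto degree $q$ is the $\cR$-bimodular map $\E_q(y)=\E_{\cR}(ys_q^*)s_q$.
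\end{defn}

\begin{lem}\label{lem:T}
If $\Gamma$ is an ICC group with property (T) and $\cL(\Gamma)=\cR\rtimes Q$, then $Q$ has property (T).
\end{lem}

\begin{proof}
Let $\varphi_n$ be normalized positive definite functions on $Q$ that converge pointwise to $1$. The unital, trace preserving, completely positive maps $as_q\mapsto\varphi_n(q)as_q$ converge to the identity pointwise in $\|\cdot\|_2$. Since $\cL(\Gamma)$ has property (T) \cite{CJ85}, the convergence is uniform on the unit ball \cite[Proposition 4.1]{Po06a}. Hence $\varphi_n\to1$ uniformly.
\end{proof}

The next lemma is a form of the main observation of \cite{NPS07}. We include its proof.

\begin{lem}\label{lem:sep}
Let $S$ be an abelian normal subgroup of $\Gamma$ such that $\Gamma/S$ has property (T). Let $E\leqslant\widehat S$ be the compact group of characters of $S$ that extend to characters of $\Gamma$, and let $\cQ$ be a tracial von Neumann algebra. Then the characters $\chi\in\widehat S$ for which there is a homomorphism $\rho:\Gamma\to\sU(\cQ)$ with $\rho|_S=\chi\cdot1$ lie in countably many cosets of $E$.
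\end{lem}

\begin{proof}
Choose a finite set $\Sigma\subseteq\Gamma$ and $\kappa>0$ such that, in any unitary representation of $\Gamma/S$, a $(\Sigma,\kappa)$-invariant unit vector is at distance less than $1/2$ from the invariant vectors. Let $(\chi,\rho)$ and $(\chi',\rho')$ be two pairs as in the statement with $\|\rho(g)-\rho'(g)\|_2<\kappa/2$ for $g\in\Sigma$. As $\sU(\cQ)^\Sigma$ is separable, it is enough to show that $\chi\overline{\chi'}\in E$.

The representation $\sigma(g)\xi=\rho(g)\xi\rho'(g)^*$ of $\Gamma$ on $L^2(\cQ)$ restricts to the scalar $\chi\overline{\chi'}$ on $S$. So conjugation by $\sigma$ is a representation of $\Gamma/S$ on the Hilbert--Schmidt operators. For this representation the rank one projection $e$ onto $\mathbb C1$ is $(\Sigma,\kappa)$-invariant. We obtain a self-adjoint compact operator $T$ that commutes with $\sigma$ and satisfies $\|T-e\|<1/2$. By the min-max principle, the spectral subspace of $T$ for $(1/2,\infty)$ is a line. The group $\Gamma$ acts on this line by a character extending $\chi\overline{\chi'}$.
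\end{proof}

\section{Regular subalgebras of wreath-like product factors}\label{sec:wr}

\subsection{Wreath-like product groups}
Following \cite{CIOS23}, $W\in\mathcal{WR}(C,D\act I)$ means that there is an exact sequence
\[
1\longrightarrow C^{(I)}=\bigoplus_{i\in I}C_i\longrightarrow W\overset{\varepsilon}{\longrightarrow}D\longrightarrow1
\]
with $C_i\cong C$ and $gC_ig^{-1}=C_{\varepsilon(g)i}$. Fix $W$ satisfying $(\ast)$, and put
\[
\cN=\cL(W),\qquad\cP=\cL(C^{(I)})=L^\infty(\Omega),\qquad\Omega=\widehat C^{\,I}.
\]
Choose lifts $\hat d\in W$ of the elements $d\in D$, with $\hat1=1$. The unitaries $u_{\hat d}$ give a decomposition $\cN=\cP\rtimes D$, and a measure preserving action $D\act\Omega$ with $u_{\hat d}1_Fu_{\hat d}^*=1_{dF}$. This action is \emph{built over} $D\act I$, which means that $d$ carries the functions of the coordinate $i$ onto the functions of the coordinate $di$.

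\begin{lem}\label{lem:basic}
$\Rad(D)$ is trivial, the orbits of $D\act I$ are infinite, $D\act\Omega$ is weakly mixing, and $\cP$ is a Cartan subalgebra of the II$_1$ factor $\cN$.
\end{lem}

\begin{proof}
Amenable subgroups of hyperbolic groups are virtually cyclic. A non-trivial virtually cyclic normal subgroup of $D$ is finite or has a characteristic infinite cyclic subgroup, and both contradict the ICC property. So $\Rad(D)=\{1\}$. Thus $D$ is non-amenable and its orbits on $I$ are infinite. Its orbits on $C^{(I)}\setminus\{1\}$ are then infinite too, which is weak mixing.

The elements of $D$ that move only finitely many points of $I$ form a normal subgroup. It is amenable, since the kernel of the action is amenable and finitary permutation groups are locally finite. Hence every $d\neq1$ moves infinitely many points. It follows that $\{aga^{-1}:a\in C^{(I)}\}$ is infinite when $\varepsilon(g)\ne1$. So $\cP$ is maximal abelian, and $\cN$ is a factor by ergodicity.
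\end{proof}

\subsection{Known rigidity results}
Recall from \cite{Po06b} that $\cB\prec\cP$ means that there are projections $p\in\cB$ and $q\in\cP$, a normal unital $\ast$-homomorphism $\theta:p\cB p\to\cP q$, and a non-zero partial isometry $v\in q\cN p$ such that $\theta(b)v=vb$ for all $b\in p\cB p$.

\begin{thm}\label{thm:known}
The factor $\cN=\cL(W)$ has the following properties.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem 1.3]{CIOS23})} If $\Lambda$ is a countable group, $t>0$, and $\theta:\cN^t\to\cL(\Lambda)$ is a $\ast$-isomorphism, then $t=1$. Moreover, $\theta(u_g)=\eta(g)wv_{\delta(g)}w^*$ for some isomorphism $\delta:W\to\Lambda$, character $\eta$ of $W$ and unitary $w\in\cL(\Lambda)$.
\item[(b)] \textup{(Popa--Vaes \cite{PV14}, in the form \cite[Theorem 3.10]{CIOS23})} Every amenable regular von Neumann subalgebra $\cB\subseteq\cN$ satisfies $\cB\prec\cP$.
\item[(c)] \textup{(\cite[Theorem 4.2]{CDD25}, extending \cite[Corollary 4.7]{CIOS23}; see also \cite{CY26})} If $\cB\subseteq\cN$ is a diffuse von Neumann subalgebra, then $\cB'\cap\cN$ is amenable.
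\end{enumerate}
\end{thm}

We also need Popa's cocycle superrigidity theorem \cite{Po07}, in the version for actions built over an action given in \cite[Theorem 3.6]{CIOS23} and \cite[Section 3.3]{CIOS24}.

\begin{thm}\label{thm:popa}
Let $\Gamma$ be a property (T) group acting on a countable set $I$ with infinite orbits, and let $\Gamma\act(\Omega_0,\nu_0)^I$ be a probability measure preserving action built over $\Gamma\act I$. Let $\cV$ be a closed subgroup of the unitary group of a separable II$_1$ factor, for instance a countable group. For every measurable cocycle $c:\Gamma\times\Omega_0^I\to\cV$ there are a measurable map $\phi:\Omega_0^I\to\cV$ and a homomorphism $\rho:\Gamma\to\cV$ such that
\[
\phi(g\omega)\,c(g,\omega)\,\phi(\omega)^{-1}=\rho(g)\qquad\text{for all $g\in\Gamma$ and almost all $\omega$.}
\]
\end{thm}

\subsection{Crossed product decompositions over amenable subalgebras}

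\begin{lem}\label{lem:regular}
Let $\cB\subseteq\cN$ be a regular von Neumann subalgebra.
\begin{enumerate}
\item[(a)] If $\cB$ is amenable, then it is of type I.
\item[(b)] If $\cB$ is abelian and diffuse, then $\cB'\cap\cN$ contains a unitary conjugate of $\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Theorem \ref{thm:known}(b), $\cB$ has a non-zero abelian corner. The unit of the type I part of $\cB$ is therefore non-zero. It commutes with the normalizer of $\cB$, so it equals $1$.

(b) The algebra $\cQ=\cB'\cap\cN$ is regular, and it is amenable by Theorem \ref{thm:known}(c). By (a) it is of type I. In a finite type I algebra all maximal abelian subalgebras are unitarily conjugate to the diagonal one \cite{Kad84}, and in particular they are regular. Let $\cP_0$ be a maximal abelian subalgebra of $\cQ$. It contains $\cB$, so it is maximal abelian in $\cN$. Every unitary normalizing $\cQ$ can be multiplied by a unitary of $\cQ$ so as to normalize $\cP_0$. Hence $\cP_0$ is a Cartan subalgebra of $\cN$, and $\cP_0\prec\cP$ by Theorem \ref{thm:known}(b). Two Cartan subalgebras of a II$_1$ factor related by $\prec$ are unitarily conjugate \cite[Theorem A.1]{Po06a}.
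\end{proof}

\begin{prop}\label{prop:graded}
Suppose that $\cN=\cR\rtimes Q$, where $\cR$ is amenable and contains $\cP$. Then there are an isomorphism $\delta:D\to Q$ and a unitary $w\in\cN$ such that $w\cP u_{\hat d}w^*=\cR s_{\delta(d)}$ for all $d\in D$.
\end{prop}

\begin{proof}
Since $\E_q$ is $\cP$-bimodular, $\E_q(u_{\hat d})$ commutes with $\cP$ in the same way as $u_{\hat d}$. As $\cP$ is maximal abelian, $\E_q(u_{\hat d})=u_{\hat d}e_{d,q}$ for some $e_{d,q}\in\cP$. The $\E_q$ are mutually orthogonal idempotents with sum the identity, so for each $d$ the $e_{d,q}$ are projections forming a partition of $1$. Define $c(d,\omega)=q$ for $\omega$ in the support of $e_{d,q}$. Thus $u_{\hat d}1_F$ has degree $q$ exactly when $c(d,\cdot)=q$ almost everywhere on $F$. Degrees multiply, so $c:D\times\Omega\to Q$ is a cocycle.

The group $D$ has property (T), being a quotient of $W$. Theorem \ref{thm:popa} gives $\phi:\Omega\to Q$ and a homomorphism $\delta:D\to Q$ with $\phi(d\omega)c(d,\omega)\phi(\omega)^{-1}=\delta(d)$. Let $f_q\in\cP$ be the indicator function of $\{\phi=q\}$, and put $t_q=s_qf_q$. Then $f_qu_{\hat d}f_r$ has degree $q^{-1}\delta(d)r$, and so
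\begin{equation}\label{eq:deg}
t_q\,\cP u_{\hat d}\,t_r^*\subseteq\cR s_{\delta(d)}\qquad\text{for all }q,r\in Q\text{ and }d\in D.
\end{equation}

Let $W_0=\varepsilon^{-1}(\ker\delta)$ and choose $q$ with $f_q\neq0$. By \eqref{eq:deg}, conjugation by $t_q$ embeds $f_q\cL(W_0)f_q$ into a corner of $\cR$. Hence $W_0$ is amenable, and $\ker\delta\leqslant\Rad(D)=\{1\}$.

Since $\delta$ is injective, \eqref{eq:deg} shows that for $y\in\cN$ and $q\neq r$,
\[
\E_{\cR}(t_qyt_r^*)=t_q\E_{\cP}(y)t_r^*=s_qf_q\E_{\cP}(y)f_rs_r^*=0.
\]
The projections $p_q=t_qt_q^*$ belong to $\cR$. Taking $y=t_q^*t_r$ gives $p_qp_r=0$. So the partial isometries $t_q$ have orthogonal ranges, and their initial projections $f_q$ form a partition of $1$. Therefore $w=\sum_qt_q$ is an isometry, hence a unitary, and $w\cP u_{\hat d}w^*\subseteq\cR s_{\delta(d)}$ by \eqref{eq:deg}. The spaces on the left span a dense subspace of $L^2(\cN)$, and those on the right are mutually orthogonal. It follows that $\delta$ is onto and that these inclusions are equalities.
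\end{proof}

\section{Reconstruction of the amenable radical}\label{sec:rad}

In this section and the next, $H$ is a countable group with
\[
\cM:=\cL(H)=\cZ\ovt\cN,\qquad\cZ=L^\infty(X,\mu).
\]
Since $\cN$ has a unique trace $\tau$, we can choose $\mu$ so that $\mu\otimes\tau$ is the canonical trace of $\cL(H)$. We view $v_h$ as a function $x\mapsto\pi_x(h)\in\sU(\cN)$. The center $\cZ$ lies in $\cL(H^{fc})$, so $\E_{\cZ}(v_h)=0$ for $h\notin H^{fc}$. After discarding a null set, every $\pi_x$ is a homomorphism and
\begin{equation}\label{eq:fiber}
\pi_x(H)''=\cN,\qquad\tau(\pi_x(h))=0\quad\text{for }h\notin H^{fc}.
\end{equation}
By \eqref{eq:fiber} and Lemma \ref{lem:T}, for every normal subgroup $L$ of $H$ containing $H^{fc}$,
\begin{equation}\label{eq:cross}
\cN=\pi_x(L)''\rtimes H/L,\qquad\text{and $H/L$ has property (T).}
\end{equation}

\begin{thm}\label{thm:radical}
Let $K=\Rad(H)$. For almost every $x$ there are a unitary $w_x\in\cN$ and a surjective homomorphism $\gamma_x:H\to D$ with kernel $K$ such that
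\[
w_x^*\pi_x(h)w_x\in\cP u_{\widehat{\gamma_x(h)}}\qquad\text{for all }h\in H.
\]
\end{thm}

\begin{proof}
The algebras $\cR_x=\pi_x(K)''$ are amenable and regular in $\cN$. As $\cZ\subseteq\cL(K)$, we have $\cL(K)=\int_X^\oplus\cR_x\,d\mu(x)$. We will show that $\cR_x$ contains a conjugate of $\cP$.

\begin{claim}\label{claim:S}
$K$ has an abelian subgroup $S$ of finite index that is normal in $H$.
\end{claim}

\begin{subproof}{Proof of Claim \ref{claim:S}}
By Lemma \ref{lem:regular}(a), each $\cR_x$ is of type I, and hence so is $\cL(K)$. Thus $K$ has an abelian subgroup $K_0$ of finite index. The FC-center $K^{fc}$ of $K$ is generated by $K_0$ and finitely many further elements, each of which is centralized by a finite index subgroup of $K_0$. So $S=Z(K^{fc})$ has finite index in $K$. It is characteristic in $K$, hence normal in $H$.
\end{subproof}

By \eqref{eq:cross}, $H/K$ has property (T). So $H/S$ has property (T) as well, and is finitely generated. Identify $\cL(S)$ with $L^\infty(Y,m)$, where $Y=\widehat S$ and $m$ is the Haar measure. The group $H/S$ acts on $Y$ by automorphisms. The set $Y_h$ of fixed points of $h\in H$ is a closed subgroup, so it is either open or null. Define
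\[
H_0=\{h\in H:Y_h\text{ is open}\}.
\]
This is a normal subgroup of $H$ containing $S$.

\begin{claim}\label{claim:orbits}
Almost every $\chi\in Y$ has an infinite $H$-orbit.
\end{claim}

\begin{subproof}{Proof of Claim \ref{claim:orbits}}
Assume the contrary. As $H/S$ has only countably many subgroups of finite index, one of them fixes a non-null set pointwise. Hence $n=[H:H_0]$ is finite. Then $H_0/S$ has property (T) and is finitely generated, so $Y_0=\bigcap_{h\in H_0}Y_h$ is an open $H$-invariant subgroup of $Y$. The finite group $H/H_0$ acts essentially freely on $Y_0$. Let $U\subseteq Y_0$ be a fundamental domain and put $z=1_U$.

We compute $z\cM z$ in two ways. The $n$ conjugates of $z$ add up to the central projection $1_{Y_0}$ of $\cM$. So $\E_{\cZ}(z)=\frac1n1_{Y_0}$, and $z\cM z\cong\cZ1_{Y_0}\ovt\cN^{1/n}$. On the other hand, $v_h$ commutes with $z$ for $h\in H_0$, while $zv_hz=0$ for $h\notin H_0$. Therefore
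\begin{equation}\label{eq:corner}
\cZ1_{Y_0}\ovt\cN^{1/n}\cong z\cM z=\cL(H_0)z=\int_U^\oplus\cL_\chi\,dm(\chi),
\end{equation}
where $\cL_\chi$ is the von Neumann algebra generated by the representation $\Ind_S^{H_0}\chi$. For $\chi\in Y_0$ this representation is the scalar $\chi$ on $S$, and $\cL_\chi$ is a twisted group algebra of $H_0/S$. Its center is supported on $(H_0/S)^{fc}\leqslant K/S$, so it is finite dimensional. Apply the uniqueness of the central decomposition to \eqref{eq:corner}, for $U$ and for each of its translates. We obtain that for almost every $\chi\in Y_0$,
\begin{equation}\label{eq:copies}
\cL_\chi\text{ is a finite direct sum of copies of }\cN^{1/n}.
\end{equation}

For each such $\chi$, projecting onto one summand gives a homomorphism $H_0\to\sU(\cN^{1/n})$ that equals $\chi$ on $S$. Let $E\leqslant Y_0$ be the group of characters of $S$ that extend to $H_0$. By Lemma \ref{lem:sep}, countably many cosets of $E$ cover almost all of $Y_0$, so $m(E)>0$. We can therefore pick $\chi\in E$ satisfying \eqref{eq:copies}. If $\psi$ is a character of $H_0$ extending $\chi$, then $\Ind_S^{H_0}\chi\cong\psi\otimes\lambda_{H_0/S}$. Thus $\cL_\chi\cong\cL(H_0/S)$.

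The group $Q_0=H_0/(H_0\cap K)$ is the quotient of $H_0/S$ by a finite normal subgroup, so $\cL(Q_0)$ is a direct summand of $\cL(H_0/S)$. Also, $Q_0$ is isomorphic to a normal subgroup of $H/K$, so $\Rad(Q_0)=\{1\}$. In particular $\cL(Q_0)$ is a factor, and \eqref{eq:copies} gives $\cL(Q_0)\cong\cN^{1/n}$. By Theorem \ref{thm:known}(a), $Q_0\cong W$. This is a contradiction, because $\Rad(W)$ contains $C^{(I)}\neq\{1\}$.
\end{subproof}

\begin{claim}\label{claim:comm}
The algebra $\cB_x=\pi_x(S)''$ is diffuse for almost every $x$, and $\cL(S)'\cap\cM\subseteq\cL(K)$.
\end{claim}

\begin{subproof}{Proof of Claim \ref{claim:comm}}
We have $\cB_x\cong L^\infty(Y,\nu_x)$, where $\nu_x$ is the probability measure with Fourier coefficients $\tau(\pi_x(s))$, $s\in S$. These measures are $H$-invariant and $\int_X\nu_x\,d\mu(x)=m$. By Claim \ref{claim:orbits}, almost every $\nu_x$ is concentrated on the infinite orbits, and so has no atoms. This proves the first assertion. By Theorem \ref{thm:known}(c), the algebra
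\begin{equation}\label{eq:comm}
\cL(S)'\cap\cM=\int_X^\oplus\cB_x'\cap\cN\,d\mu(x)
\end{equation}
is then amenable.

Let $H_1\leqslant H_0$ be finitely generated, and let $p\in\cL(S)$ be the indicator function of the open subgroup of $Y$ fixed by $H_1$. Then $p\ne0$ commutes with $\cL(H_1)$, and $\cL(H_1)p\subseteq\cL(S)'\cap\cM$. So $\cL(H_1)$ has a non-zero amenable direct summand, and $H_1$ is amenable. It follows that $H_0$ is amenable, and hence $H_0\leqslant K$.

Finally, let $y\in\cL(S)'\cap\cM$ and $h\in H$. The function $a=\E_{\cL(S)}(yv_h^*)$ satisfies $fa=a\,v_hfv_h^*$ for all $f\in L^\infty(Y)$, so it is supported on $Y_h$. Thus $a=0$ when $h\notin H_0$. This shows that $y\in\cL(H_0)\subseteq\cL(K)$.
\end{subproof}

By Claim \ref{claim:comm} and \eqref{eq:comm}, for almost every $x$ the regular abelian algebra $\cB_x$ is diffuse and $\cB_x'\cap\cN\subseteq\cR_x$. By Lemma \ref{lem:regular}(b), after conjugating $\pi_x$ by a unitary we have $\cP\subseteq\cR_x$. Now apply Proposition \ref{prop:graded} to the decomposition $\cN=\cR_x\rtimes H/K$ given by \eqref{eq:cross}, and put $\gamma_x(h)=\delta^{-1}(hK)$.
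\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{thmB}}]
We keep the notation of Section \ref{sec:rad}. For $x$ as in Theorem \ref{thm:radical}, write $\pi=w_x^*\pi_x(\cdot)w_x$ and $\gamma=\gamma_x$. Conjugation by $\pi(h)$ acts on $\cP=L^\infty(\Omega)$ as the element $\gamma(h)\in D$.

\begin{claim}\label{claim:center}
$H^{fc}=Z(H)$, and for almost every $x$ the restriction of $\pi_x$ to $Z(H)$ is a scalar character $\chi_x$.
\end{claim}

\begin{subproof}{Proof of Claim \ref{claim:center}}
Let $k\in H^{fc}\leqslant K$. Then $\pi(k)$ belongs to $\cP$, and its $D$-orbit is finite because $\gamma$ is onto. By weak mixing, $\pi(k)$ is a scalar. As this holds for almost every $x$, the unitary $v_k$ is central in $\cM$.
\end{subproof}

Put $\Lambda=H/Z(H)$. By Claim \ref{claim:center} and \eqref{eq:cross}, $\Lambda$ has property (T).

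\begin{claim}\label{claim:extend}
For almost every $x$, the character $\chi_x$ extends to a character $\psi_x$ of $H$.
\end{claim}

\begin{subproof}{Proof of Claim \ref{claim:extend}}
Let $\Lambda$ act diagonally on $\Omega^2=(\widehat C\times\widehat C)^I$ through $\gamma$. This action is weakly mixing, and it is built over an action on $I$ with infinite orbits. Let $\Delta:\cN\to\cN\ovt\cN$ be the comultiplication of $W$, given by $\Delta(u_g)=u_g\otimes u_g$. Since $\Delta(\cP)\subseteq\cP\ovt\cP$ and $\pi(h)\in\cP u_{\widehat{\gamma(h)}}$, the unitary
\[
\eta_h=(\pi(h)\otimes\pi(h))^*\,\Delta(\pi(h))
\]
belongs to $\cP\ovt\cP=L^\infty(\Omega^2)$. It satisfies $\eta_{hk}(\omega)=\eta_h(k\omega)\eta_k(\omega)$ for $h,k\in H$, and $\eta_k=\overline{\chi_x(k)}$ for $k\in Z(H)$. Hence $c(h,\omega)=\eta_h(\omega)\pi(h)$ is a cocycle that equals $1$ on $Z(H)$. It descends to a cocycle
\[
c:\Lambda\times\Omega^2\to\cV:=\T\,\pi(H).
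\]
By \eqref{eq:fiber} and Claim \ref{claim:center}, two elements of $\cV$ are either proportional or orthogonal. So $\cV$ is a closed subgroup of $\sU(\cN)$, and $\cV/\T$ is countable.

Theorem \ref{thm:popa} gives $\phi:\Omega^2\to\cV$ and a homomorphism $\rho:H\to\cV$, trivial on $Z(H)$, such that
\begin{equation}\label{eq:untwist}
\phi(h\omega)=\overline{\eta_h(\omega)}\,\rho(h)\,\phi(\omega)\,\pi(h)^*.
\end{equation}
The set $\{(\omega,\omega'):\phi(\omega)\in\T\phi(\omega')\}$ is invariant by \eqref{eq:untwist}, and it is non-null because $\cV/\T$ is countable. By weak mixing it is conull. So there is $\phi_0\in\cV$ with $\phi(\omega)\in\T\phi_0$ almost everywhere. Now \eqref{eq:untwist} shows that
\[
\pi(h)=\psi_x(h)\,\phi_0^*\rho(h)\phi_0\qquad\text{for some }\psi_x(h)\in\T.
\]
As $\pi$ and $\rho$ are homomorphisms, so is $\psi_x$. As $\rho$ is trivial on $Z(H)$, the character $\psi_x$ extends $\chi_x$.
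\end{subproof}

If $k\in Z(H)\cap[H,H]$, then $\pi_x(k)=\psi_x(k)=1$ for almost every $x$. So $v_k=1$, and $k=1$. Finally, $\overline{\psi_x}\pi_x$ is a representation of $\Lambda$ that generates $\cN$, and by \eqref{eq:fiber} its trace vanishes off the identity. It therefore extends to an isomorphism $\cL(\Lambda)\cong\cN$, and Theorem \ref{thm:known}(a) gives $\Lambda\cong W$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmA}}]
Identify $\cL(H)$ with $\cL(A)\ovt\cN$ through $\Theta$, and use the notation of Section \ref{sec:rad} with $\cZ=\cL(A)$. By Theorem \ref{thmB}, $H^{fc}=Z(H)$. So the center of $\cL(H)$ is $\cL(Z(H))$, which is (1). Since $H/Z(H)\cong W$ is perfect, $H=Z(H)[H,H]$. Since $Z(H)\cap[H,H]$ is trivial, $H=Z(H)\times\Lambda$ with $\Lambda=[H,H]\cong W$.

By \eqref{eq:fiber} and Claim \ref{claim:center}, for almost every $x$ the restriction $\pi_x|_\Lambda$ extends to an isomorphism $\cL(\Lambda)\to\cN$. Apply Theorem \ref{thm:known}(a) to its inverse. As $W$ has no non-trivial characters, we get an isomorphism $\delta_x:W\to\Lambda$ and a unitary $w(x)\in\cN$ such that
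\begin{equation}\label{eq:final}
u_g=w(x)\,\pi_x(\delta_x(g))\,w(x)^*\qquad\text{for all }g\in W.
\end{equation}
The group $W$ is finitely generated, so there are only countably many isomorphisms $W\to\Lambda$. The group $\sU(\cN)$ is Polish, and \eqref{eq:final} is a Borel condition on the triple $(x,\delta_x,w(x))$. By the Jankov--von Neumann selection theorem, we may choose $\delta_x$ and $w(x)$ measurably in $x$.

Then $x\mapsto w(x)$ is a unitary $w\in\cL(H)$. Let $\mathscr F$ consist of the non-zero projections $p=1_{\{x\,:\,\delta_x=\delta\}}\in\cL(Z(H))$, and let $\delta_p$ be the corresponding isomorphism $\delta$. Equation \eqref{eq:final} becomes
\[
\Theta(1\otimes u_g)=w\Big(\sum_{p\in\mathscr F}p\otimes v_{\delta_p(g)}\Big)w^*.
\]
Multiplying by the central element $\Theta(a)$ gives (2).

If $\Out(W)$ is trivial, then $\delta_p=k_p\,\delta(\cdot)\,k_p^{-1}$ for a single isomorphism $\delta$ and elements $k_p\in\Lambda$. Replacing $w$ by $w\sum_pp\otimes v_{k_p}$, we obtain (2) with $\mathscr F=\{1\}$.
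\end{proof}

\begin{rem}
Without the assumption on the abelianization, the extension in Theorem \ref{thmB} need not split. Suppose that $\eta:W\to\Z/k\Z$ is onto for some $k\ge2$, and let
\[
H=\{(j,g)\in\Z\times W:j\equiv\eta(g)\bmod k\}.
\]
Then $Z(H)=k\Z\times\{1\}$. Let $t\in\cL(Z(H))$ be a unitary with $t^k=v_{(k,1)}$. The unitaries $t^{-j}v_{(j,g)}$ depend only on $g$, and they give $\cL(H)\cong\cL(Z(H))\ovt\cL(W)$. However, $Z(H)$ has no complement in $H$. A complement would be isomorphic to $W$, whose abelianization is finite, so the surjection $H\to\Z$ would vanish on it and would have image $k\Z$.
\end{rem}

\end{document}
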